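\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ii}{{\tt i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cpol}{C_{\rm pol}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{A short proof of the Edgeworth expansion\\ for power variations of diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
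We give a short proof of the second order Edgeworth expansion of Podolskij and Yoshida for the power variation of a diffusion, taken jointly with an estimator of its asymptotic variance. The characteristic function is expanded by telescoping along a Feynman--Kac semigroup. Nondegeneracy is obtained by differentiating along a dilation of the Brownian increments. The proof uses no martingale embedding, no stable limit theorem and no H\"ormander theorem. It covers all even powers and all powers $p>11$, gives a polynomially smaller remainder, and yields the expansion of the studentized statistic.
\end{abstract}

\section{Introduction}

An Edgeworth expansion adds a correction term to a central limit theorem. For normal limits the theory is classical (cf.\ \cite{H}). Power variations of a diffusion observed at high frequency on a fixed time interval lie outside this theory, because their limit law is mixed normal \cite{BGJPS}.

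Yoshida \cite{Y13} developed a general expansion for martingales with a mixed normal limit. Podolskij and Yoshida \cite{PY} used it to expand the joint law of the normalized power variation and an estimator of its variance. Their Theorem 5.2, for powers $p\in2\N\cup(13,\infty)$, and its studentized form are the subject of this paper. The martingale method was later applied to pre-averaging and to the Euler scheme \cite{PVY1,PVY2}. A second general theory, for Skorohod integrals, was built in \cite{NY} and applied to variations with anticipative weights in \cite{Y21}. See also \cite{AF} for discretization errors of It\^o integrals.

The proof in \cite{PY} embeds the leading term in a continuous martingale and establishes a joint stable limit theorem for four quantities. It finds the anticipative part of the correction by a chaos expansion. It then verifies the hypotheses of \cite{Y13}, which include a tail bound for a truncated exponential martingale and nondegeneracy of a time-indexed family of Malliavin matrices. We replace this by three steps.

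(i) We compare one sampling step with one step of the Feynman--Kac semigroup of the limit. A Taylor expansion shows that the difference is, to leading order, a second order differential operator. Summing over the steps gives the whole correction at once, with error $O(n^{-1}(1+|u|+|v|)^6)$ at frequency $(u,v)$.

(ii) Multiplying the $n$ Brownian increments by $1+t/\sqrt n$ moves the normalized power variation at a speed bounded away from zero, and hardly moves its variance. This reduces nondegeneracy of the pair to that of the limiting variance, which follows from an exit time estimate.

(iii) Integration by parts bounds the high frequencies, and Plancherel's theorem finishes the proof.

Several of these devices are well known. Step (i) is Lindeberg's replacement method in the semigroup form used for the Euler scheme by Talay and Tubaro \cite{TT} and Bally and Talay \cite{BT}. Related expansions for Markov chains are in \cite{KM}. Step (iii) is a standard regularization argument, in the spirit of \cite{BCP,R}. The coefficients of the expansion, and the It\^o--Taylor computation behind them, are those of \cite{PY}. What we add is step (i) in the mixed normal setting, the dilation in step (ii), and the fact that these suffice. We quote only textbook results of stochastic analysis. The argument uses the Markov property, so it does not replace the general theories of \cite{Y13,NY}.

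Section \ref{sec2} states the theorem, and Section \ref{sec3} gives the stochastic expansion of a single summand. Step (i) is carried out in Section \ref{sec4}, and steps (ii) and (iii) in Section \ref{sec5}. Section \ref{sec6} treats the studentized statistic. Section \ref{sec7} proves the expansion of Section \ref{sec3}, and the Appendix lists the standard tools. Numbered references to \cite{PY} are to the 2013 arXiv text.

\section{Asymptotic expansion for the power variation}\label{sec2}

We use the following notation.

(a) We put $\De_n=1/n$, $\ep=\De_n^{1/2}$, $t_i=i\De_n$, $\De_i^nX=X_{t_i}-X_{t_{i-1}}$ and $\ii=\sqrt{-1}$. The class $\Cpol^k$ consists of the $C^k$ functions whose derivatives of order $0,\dots,k$ grow at most polynomially. We write $H_2(x)=x^2-1$ and $H_3(x)=x^3-3x$. The $\mathcal N(0,x)$ density is $\phi(\cdot;0,x)$, and $m_r$ is the $r$th absolute moment of $\mathcal N(0,1)$. Partial derivatives are written $d_z,d_x$.

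(b) $W$ is a Brownian motion on $[0,2]$ and $\HH=\mathbb L^2[0,2]$. We write $D$ for the Malliavin derivative, $\delta$ for its adjoint, and $\|\cdot\|_{k,q}$ for the Sobolev norms, with $k$ derivatives in $\mathbb L^q$.

(c) $G=O_k(r)$ means that $\|G\|_{k,q}\le K_q\,r$ for every $q<\infty$. We abbreviate $O=O_0$, and $O_\infty$ means $O_k$ for all $k$. The constants $K$ and $c>0$ may change from line to line. They never depend on $n$, on time indices or on frequencies.

\subsection{The model and the assumptions}

Let $X$ solve
\[
dX_t=b(X_t)\,dW_t+\mu(X_t)\,dt,
\]
with $X_0$ independent of $W$, and let $(\cF_t)$ be generated by $X_0$ and $W$. We assume:
\begin{description}
\item[(C1)] $b$ and $\mu$ are smooth, their derivatives of positive order are bounded, and $\inf|b|>0$.
\item[(C2)] The law of $X_0$ has compact support, and $\sum_{k\ge1}|b^{(k)}(x)|>0$ at every point $x$ of it.
\end{description}
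Fix $p\ge2$ and put $f(x)=|x|^p$, $a=|b|^p$ and $\beta=(m_{2p}-m_p^2)a^2$. The functions $a$ and $\beta$ belong to $\Cpol^\infty$ and are bounded away from zero. With $f_i=f(\De_i^nX/\ep)$, set
\[
V=m_p\int_0^1a(X_s)\,ds,\qquad Z_n=\ep^{-1}\Big(\De_n\sum_{i=1}^nf_i-V\Big),\qquad C_t=\int_0^t\beta(X_s)\,ds,\qquad C=C_1.
\]
We treat two approximations of the asymptotic variance $C$, labelled by $\iota\in\{0,1\}$:
\[
F_n=\De_n\sum_{i=1}^n\beta(X_{t_{i-1}})\quad(\iota=0),\qquad\qquad F_n=\De_n\sum_{i=1}^n(f_i^2-f_if_{i+1})\quad(\iota=1).
\]

\subsection{The random symbol}

Let $L_1\varphi=b\varphi'$ and $L_2\varphi=\frac12b^2\varphi''+\mu\varphi'$. For a standard Brownian motion $B$, put $\zeta=B_1$, $I=\int_0^1B_s\,ds$ and
\begin{equation}\label{A12}
A_1=\mu+\tfrac12(L_1b)H_2(\zeta),\qquad A_2=(L_1\mu)I+(L_2b)(\zeta-I)+\tfrac16(L_1^2b)H_3(\zeta).
\end{equation}
Define two functions of the state variable by
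\[
g_0=\E\big[f'(b\zeta)A_2+\tfrac12f''(b\zeta)A_1^2\big]-\tfrac12m_pL_2a,\qquad
g_1=\E\big[\zeta f'(b\zeta)A_1\big]-\tfrac12m_pL_1a.
\]
Both are in $\Cpol^\infty$, because $f^{(j)}(b\zeta)=ab^{-j}f^{(j)}(\zeta)$. Let $\kappa_3=\E[(|\zeta|^p-m_p)^3]$ and $D_tD_tC=\lim_{s\uparrow t}D_sD_tC$, and set
\begin{align*}
T&=\kappa_3\int_0^1a^3(X_t)\,dt,& \cH_2&=\int_0^1g_0(X_t)\,dt+\int_0^1g_1(X_t)\,dW_t,\\
\cH_4&=\frac{p\,m_p}2\int_0^1a(X_t)(D_tC)^2\,dt,& \cH_5&=\frac{p\,m_p}2\int_0^1a(X_t)D_tD_tC\,dt.
\end{align*}
The names $\cH_j$ follow \cite{PY}. Throughout, for $(u,v)\in\R^2$,
\[
\lambda=-\tfrac12u^2+\ii v,\qquad w=1+|u|+|v|.
\]
The random symbol is
\begin{equation}\label{symbol}
\sigma(z,\ii u,\ii v)=\Big(\frac{(\ii u)^2}6+\iota\,\ii v\Big)\frac{zT}{C}+\ii u\big(\cH_2+\lambda\cH_5+\lambda^2\cH_4\big).
\end{equation}

\subsection{The expansion of the density of $(Z_n,F_n)$}

Write $\sigma=\sum_{j,k}c_{jk}(z)(\ii u)^j(\ii v)^k$, let $p^C$ be the density of $C$, and put
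\[
p_n(z,x)=\phi(z;0,x)p^C(x)+\ep\sum_{j,k}(-d_z)^j(-d_x)^k\Big(\phi(z;0,x)\,\E[c_{jk}(z)\,|\,C=x]\,p^C(x)\Big).
\]
Corollary \ref{schwartz} shows that this is a well defined Schwartz function. Since $z\phi(z;0,x)=-x\,d_z\phi(z;0,x)$, its Fourier transform is
\begin{equation}\label{phat}
\widehat p_n(u,v)=\E\Big[e^{\lambda C}\Big(1+\ep\Big\{\Big(\frac{(\ii u)^3}6+\iota(\ii u)(\ii v)\Big)T+\ii u\big(\cH_2+\lambda\cH_5+\lambda^2\cH_4\big)\Big\}\Big)\Big].
\end{equation}
Let $\mathcal E(\gamma)$ be the set of measurable functions $h$ with $|h(z,x)|\le(1+|z|+|x|)^\gamma$.

\begin{theo}\label{main}
Assume (C1) and (C2). Let $\ell\ge9$ be an integer, $p\in2\N\cup(\ell+2,\infty)$ and $\iota\in\{0,1\}$. Then, for all $\gamma>0$ and $r<(\ell-1)/(\ell+6)$,
\[
\sup_{h\in\mathcal E(\gamma)}\Big|\E[h(Z_n,F_n)]-\int h(z,x)p_n(z,x)\,dz\,dx\Big|=O(\De_n^r).
\]
In particular, the left side is $o(\De_n^{1/2})$ for every $p\in2\N\cup(11,\infty)$. For even $p$ it is $O(\De_n^r)$ for every $r<1$.
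\end{theo}

\begin{rem}\label{compare}
Theorem \ref{main} contains \cite[Theorem 5.2]{PY}, and attains the threshold $11$ that is suggested there without proof. We record how the two statements correspond.

(i) The coefficients $b^{[1]},b^{[2]}$ of \cite{PY} are $b,\mu$. Condition (C2) is their condition $\sum_k|b^{(k)}(X_0)|>0$, imposed on the support of the initial law as in their Section 3.6.

(ii) Their statement cites the Riemann sum for $F_n$, while their symbol and the surrounding text belong to the estimator with $\iota=1$. We cover both choices.

(iii) For $\iota=1$, \eqref{symbol} is their symbol. Since $\E[I\,|\,\zeta]=\zeta/2$, our $g_1$ and $g_0$ are the functions $g_1$ and $g_2+g_3+g_4$ defined in their Section 4. (In the closed form of $g_2$ in their Section 5, $m_{p+2}-m_p$ should read $m_{p+2}-3m_p$.) Their constants are $\lambda_2=p\,m_p/2$, $\Xi^{12}=\kappa_3a^3$ and $\Gamma_2=\kappa_3/3$, the last by It\^o's formula for the cube of the martingale $\E[|W_1|^p-m_p\,|\,\cF_t]$. Hence their $\cH_1(z)$ and $\cH_3(z)$ are $zT/(6C)$ and $zT/C$. The chain rule gives their expressions for $\cH_4$ and $\cH_5$. \qed
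\end{rem}

From now on the hypotheses of Theorem \ref{main} are in force, so $f\in\Cpol^{\ell+2}$. By conditioning, we may take $X_0=x_0$ to be deterministic. All estimates below are uniform over $x_0$ in the compact set of (C2), and \eqref{phat} for random $X_0$ is the average of \eqref{phat} over $x_0$.

\section{Stochastic expansion of the summands}\label{sec3}

On the $i$th sampling interval we use the Brownian motion $B_s=\ep^{-1}(W_{t_{i-1}+s\De_n}-W_{t_{i-1}})$, $s\in[0,1]$, and write $\zeta_i=B_1$ and $\E_{i-1}=\E[\,\cdot\,|\cF_{t_{i-1}}]$. In formulas about this interval, \emph{a function of the state written without argument is evaluated at $X_{t_{i-1}}$}. Iterating It\^o's formula gives, for $\varphi\in\Cpol^\infty$,
\begin{equation}\label{ito}
\varphi(X_{t_{i-1}+s\De_n})=\varphi+\ep B_sL_1\varphi+\ep^2\big(sL_2\varphi+\tfrac12(B_s^2-s)L_1^2\varphi\big)+O_\infty(\ep^3).
\end{equation}
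The remainder consists of iterated integrals of $L_1L_2\varphi$, $L_2L_1\varphi$ and $L_1^3\varphi$, which have order $\ep^3$, and of $L_2^2\varphi$ and $L_2L_1^2\varphi$, which have order $\ep^4$.

Put $\rho_i=m_pa(X_{t_i})$, $f_0=\rho_0$ and $y_i=f_i-\rho_i$, so that $y_0=0$. For $1\le i\le n$ define
\begin{gather*}
\theta_i=f_i-\frac{m_p}{\De_n}\int_{t_{i-1}}^{t_i}a(X_s)\,ds,\qquad
\alpha_i=a(X_{t_{i-1}})(|\zeta_i|^p-m_p),\qquad
c_i=\frac{C_{t_i}-C_{t_{i-1}}}{\De_n},\\
\eta_i=\beta(X_{t_{i-1}})\quad(\iota=0),\qquad\qquad
\eta_i=f_iy_i-f_{i-1}(f_i-\rho_{i-1})\quad(\iota=1).
\end{gather*}
These variables are $\cF_{t_i}$-measurable, and
\begin{equation}\label{sums}
Z_n=\ep\sum_{i=1}^n\theta_i,\qquad
F_n=\ep^2\sum_{i=1}^n\eta_i+\iota\ep^2\big(f_0(f_1-\rho_0)-f_n(f_{n+1}-\rho_n)\big).
\end{equation}

\begin{prop}\label{local}
The variables $f_i,\theta_i,c_i,\eta_i$ are $O(1)$, and $y_i=\alpha_i+O(\ep)$ for $i\ge1$. Moreover:
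\begin{enumerate}
\item[(i)] $\E_{i-1}\theta_i=\ep^2g_0+O(\ep^3)$, \ $\E_{i-1}[\zeta_i\theta_i]=\ep g_1+O(\ep^2)$, \ $\E_{i-1}[H_2(\zeta_i)\theta_i]=p\,m_pa+O(\ep)$.
\item[(ii)] If $R=\theta_i^2-c_i$ or $R=\eta_i-c_i$, then $\E_{i-1}R=O(\ep^2)$ and $\E_{i-1}[\zeta_iR]=O(\ep)$.
\item[(iii)] $\E_{i-1}\theta_i^3=\kappa_3a^3+O(\ep)$ and $\E_{i-1}[\theta_i\eta_i]=\iota(\kappa_3a^3-y_{i-1}\beta)+O(\ep)$.
\item[(iv)] $Z_n=O_{\ell+1}(1)$, \ $F_n=C+O_{\ell+1}(\ep)$ \ and \ $Z_n=\ep\sum_{i=1}^n\alpha_i+O_1(\ep)$.
\end{enumerate}
\end{prop}

The proof, a Taylor expansion combined with the symmetry $B\mapsto-B$, is in Section \ref{sec7}.

\section{Expansion of the characteristic function}\label{sec4}

\begin{prop}\label{low}
For all $(u,v)\in\R^2$ we have $\big|\E[e^{\ii(uZ_n+vF_n)}]-\widehat p_n(u,v)\big|\le K\De_nw^6$.
\end{prop}

If $\ep w>1$, this follows from $|\widehat p_n|\le K(1+\ep w^5)$. \emph{For the rest of this section we assume $\ep w\le1$.}

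\subsection{The semigroup}

Define the Feynman--Kac semigroup $(Q_t)$ and the operator $\cA$ by
\begin{align*}
Q_t\varphi(x)&=\E\big[e^{\lambda C_t}\varphi(X_t)\,\big|\,X_0=x\big],\\
\cA\varphi&=\ii u\Big(g_0\varphi+g_1L_1\varphi+\frac{p\,m_p}2\,aL_1^2\varphi\Big)+\Big(\frac{(\ii u)^3}6+\iota(\ii u)(\ii v)\Big)\kappa_3a^3\varphi.
\end{align*}
Consider smooth functions $\varphi$ that may depend on $n$, $u$, $v$ and time parameters. We write $\varphi\in\cS_m$ if for every $j\ge0$ there is a constant $K_j$, independent of these parameters, with
\[
|\varphi^{(j)}(x)|\le K_j\,w^{m+j}(1+|x|)^{K_j}.
\]

\begin{lem}\label{semi}
If $\varphi\in\cS_m$ and $0\le s<t\le1$, then
\[
\cA\varphi\in\cS_{m+3},\qquad Q_t\varphi\in\cS_m,\qquad (t-s)^{-1}(Q_t\varphi-Q_s\varphi)\in\cS_{m+2}.
\]
\end{lem}

\begin{proof}
The first claim is immediate. For the second, regard $X_t$ and $C_t$ as functions of the starting point $x$. In each $\mathbb L^q$, the $x$-derivatives of $X_t$ and of $C_t/t$ are bounded by a polynomial in $|x|$. Also $|e^{\lambda C_t}|\le e^{-cu^2t}$, because $\inf\beta>0$. Hence
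\[
\|d_x^je^{\lambda C_t}\|_{\mathbb L^q}\le K(1+|x|)^Ke^{-cu^2t}(1+u^2t+|v|)^j\le K(1+|x|)^Kw^j,
\]
and Leibniz' rule gives $Q_t\varphi\in\cS_m$. Finally, It\^o's formula gives $Q_t\varphi-Q_s\varphi=\int_s^tQ_\tau(L_2\varphi+\lambda\beta\varphi)\,d\tau$, and $L_2\varphi+\lambda\beta\varphi\in\cS_{m+2}$.
\end{proof}

\subsection{One sampling step}

Let $e_i=\exp\big(\ii\sum_{j\le i}(u\ep\theta_j+v\ep^2\eta_j)\big)$ and $e_0=1$. Note that $|e_i|=1$.

\begin{lem}\label{step}
For $\varphi\in\cS_m$ and $1\le i\le n$,
\[
\E[e_i\varphi(X_{t_i})]-\E[e_{i-1}Q_{\De_n}\varphi(X_{t_{i-1}})]=\ep^3\,\E[e_{i-1}\cA\varphi(X_{t_{i-1}})]+O(\ep^4w^{m+4}).
\]
\end{lem}

\begin{proof}
By the Markov property, the left side equals $\E\big[e_{i-1}\E_{i-1}[G\varphi(X_{t_i})]\big]$, where
\[
G=e^{\ii(u\ep\theta_i+v\ep^2\eta_i)}-e^{\lambda\ep^2c_i}.
\]
Both exponents have nonpositive real part, so Taylor's formula gives $G=\ep G_1+\ep^2G_2+\ep^3G_3+O(\ep^4w^4)$ with
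\[
G_1=\ii u\theta_i,\qquad G_2=-\frac{u^2}2(\theta_i^2-c_i)+\ii v(\eta_i-c_i),\qquad G_3=\frac{(\ii u)^3}6\theta_i^3+(\ii u)(\ii v)\theta_i\eta_i.
\]
By the description of the remainder in \eqref{ito},
\[
\varphi(X_{t_i})=\varphi+\ep\zeta_iL_1\varphi+\ep^2\big(L_2\varphi+\tfrac12H_2(\zeta_i)L_1^2\varphi\big)+O(\ep^3w^{m+3}).
\]
Multiply the two expansions. Parts (i), (ii) and (iii) of Proposition \ref{local} give, in this order,
\begin{align*}
\ep\,\E_{i-1}[G_1\varphi(X_{t_i})]&=\ep^3\,\ii u\Big(g_0\varphi+g_1L_1\varphi+\frac{p\,m_p}2aL_1^2\varphi\Big)+O(\ep^4w^{m+4}),\\
\ep^2\,\E_{i-1}[G_2\varphi(X_{t_i})]&=O(\ep^4w^{m+4}),\\
\ep^3\,\E_{i-1}[G_3\varphi(X_{t_i})]&=\ep^3\Big(\frac{(\ii u)^3}6\kappa_3a^3+\iota(\ii u)(\ii v)(\kappa_3a^3-y_{i-1}\beta)\Big)\varphi+O(\ep^4w^{m+4}).
\end{align*}
The main terms add up to $\ep^3\cA\varphi$, apart from the one containing $y_{i-1}$. That term vanishes for $i=1$. For $i\ge2$, going back one step gives
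\[
e_{i-1}\,y_{i-1}\,(\beta\varphi)(X_{t_{i-1}})=e_{i-2}\,\alpha_{i-1}\,(\beta\varphi)(X_{t_{i-2}})+O(\ep w^{m+1}).
\]
Since $\E_{i-2}\alpha_{i-1}=0$, its contribution to the expectation is $O(\ep^4w^{m+3})$.
\end{proof}

\subsection{Summation and identification of the random symbol}

\begin{proof}[Proof of Proposition \ref{low}]
Let $\varphi\in\cS_m$ and $k\le n$. Apply Lemma \ref{step} to $Q_{t_k-t_i}\varphi$ and sum over $i\le k$. The left sides telescope, and we get
\begin{equation}\label{tele}
\E[e_k\varphi(X_{t_k})]=Q_{t_k}\varphi(x_0)+\ep^3\sum_{i=1}^k\E\big[e_{i-1}\cA Q_{t_k-t_i}\varphi(X_{t_{i-1}})\big]+O(\ep^2w^{m+4}).
\end{equation}
We use this twice. For $\varphi\in\cS_3$ it shows that $\E[e_k\varphi(X_{t_k})]=Q_{t_k}\varphi(x_0)+O(\ep w^6)$. Now take $\varphi=1$ and $k=n$ in \eqref{tele}, and apply the estimate just found to the functions $\cA Q_{1-t_i}1\in\cS_3$. This gives
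\begin{align}
\E[e_n]&=Q_11(x_0)+\ep\De_n\sum_{i=1}^nQ_{t_{i-1}}\cA Q_{1-t_i}1(x_0)+O(\De_nw^6)\nonumber\\
&=\E[e^{\lambda C}]+\ep\int_0^1Q_t\cA Q_{1-t}1(x_0)\,dt+O(\De_nw^6).\label{duhamel}
\end{align}
In the second line we used Lemma \ref{semi}, by which the Riemann sum differs from the integral by $O(\De_nw^5)$. By \eqref{sums}, $\E[e_n]$ differs from $\E[e^{\ii(uZ_n+vF_n)}]$ by $O(\De_nw)$.

It remains to compute the integral. Let $X_{t,s}(x)$ be the solution started from $x$ at time $t$, and put $R_t(x)=\int_t^1\beta(X_{t,s}(x))\,ds$. The random function $R_t$ depends only on the increments of $W$ after time $t$, and
\[
Q_{1-t}1(x)=\E[e^{\lambda R_t(x)}],\qquad C=C_t+R_t(X_t),\qquad D_tC=(L_1R_t)(X_t).
\]
For $s<t$ we have $D_sD_tC=(L_1R_t)'(X_t)D_sX_t$, so $D_tD_tC=(L_1^2R_t)(X_t)$. Differentiating $e^{\lambda R_t}$ and using independence, we find
\begin{multline*}
Q_t\cA Q_{1-t}1(x_0)=\E\Big[e^{\lambda C}\Big\{\ii u\Big(g_0+\lambda g_1D_tC+\frac{p\,m_p}2a\big(\lambda D_tD_tC+\lambda^2(D_tC)^2\big)\Big)\\
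+\Big(\frac{(\ii u)^3}6+\iota(\ii u)(\ii v)\Big)\kappa_3a^3\Big\}\Big],
\end{multline*}
with $g_0,g_1,a$ evaluated at $X_t$. By duality,
\[
\E\int_0^1\lambda e^{\lambda C}D_tC\,g_1(X_t)\,dt=\E\Big[e^{\lambda C}\int_0^1g_1(X_t)\,dW_t\Big].
\]
So the main terms of \eqref{duhamel} are exactly \eqref{phat}.
\end{proof}

\section{Nondegeneracy and proof of the expansion}\label{sec5}

Let $J_t$ be the derivative of $X_t$ in the starting point, and put $\Theta_s=b(X_s)/J_s$. Then $D_sX_t=J_t\Theta_s$ for $s\le t$.

\subsection{The asymptotic variance}

The next lemma is a special case of the Kusuoka--Stroock estimate \cite{KS}, which is invoked in \cite{PY}. Here it has a direct proof. The interpolation at the end is familiar from proofs of Norris' lemma \cite{No}.

\begin{lem}\label{ndC}
$\|DC\|_\HH^{-1}=O(1)$.
\end{lem}

\begin{proof}
Since $b$ does not vanish, (C2) holds for $\beta$ as well. By compactness there is a $k$ with $\max_{0\le j\le k}|\beta^{(j+1)}(x_0)|\ge c$, uniformly in $x_0$. The Taylor polynomial of degree $k$ of $s\mapsto\beta'(x_0\pm rs)$ therefore has a coefficient of size at least $cr^k$ for $r\le1$. On $[0,1]$ the Taylor remainder is $O(r^{k+1})$. All norms on polynomials of degree at most $k$ are equivalent, so for small $r$,
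\begin{equation}\label{flat}
\max_{[x_0,x_0+r]}|\beta'|\ge cr^k\qquad\text{and}\qquad\max_{[x_0-r,x_0]}|\beta'|\ge cr^k.
\end{equation}
Let $\tau$ be the exit time of $X$ from $(x_0-r,x_0+r)$, capped at $1$. It\^o's formula gives
\[
\tau\inf b^2\le\int_0^\tau b^2(X_s)\,ds=(X_\tau-x_0)^2-2\int_0^\tau(X_s-x_0)\,dX_s=O(r).
\]
Thus $\PP(\tau=1)\le K_Nr^N$ for every $N$. If $\tau<1$, the path covers one of the two intervals in \eqref{flat}. It follows that $\max_{t\le1}|\beta'(X_t)|$ has negative moments of all orders.

Now $D_sC=\Theta_sG(s)$ for $s\le1$, where $G(s)=\int_s^1\beta'(X_t)J_t\,dt$. Let $M=\max_{[0,1]}|G'|$, and let $M^*$ be $M$ plus the $\frac13$-H\"older seminorm of $G'$. We have just shown that $M^{-1}=O(1)$, and Kolmogorov's criterion gives $M^*=O(1)$. On an interval of length $l=(M/2M^*)^3$ containing a maximum point of $|G'|$, the function $G$ is monotone and $|G'|\ge M/2$. Hence $\int_0^1G^2\ge M^2l^3/48$. Since $\sup_s|\Theta_s|^{-1}=O(1)$, the lemma follows.
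\end{proof}

\begin{cor}\label{schwartz}
If $H=O_\infty(1)$, then $\phi(z;0,x)\E[H\,|\,C=x]p^C(x)$ exists and is a Schwartz function. Consequently $p_n$ is a Schwartz function, with seminorms bounded in $n$ and $x_0$.
\end{cor}

\begin{proof}
By Lemma \ref{ndC}, $U=DC/\|DC\|_\HH^2$ is $O_\infty(1)$. Duality gives $\lambda\E[He^{\lambda C}]=\E[\delta(HU)e^{\lambda C}]$. Iterating, and using $|e^{\lambda C}|\le1$, we get $|\E[He^{\lambda C}]|\le K_Nw^{-N}$ for every $N$. Derivatives in $(u,v)$ only introduce powers of $u$ and of $C$. So $\E[He^{\lambda C}]$ is a Schwartz function of $(u,v)$.

This function is the Fourier transform of the measure $\E[H;(\sqrt C\zeta,C)\in\cdot\,]$, where $\zeta$ is an independent standard normal variable. The measure therefore has a Schwartz density, which is the stated function. Finally, $T$, $T/C$, $\cH_2$, $\cH_4$ and $\cH_5$ are $O_\infty(1)$ by (M1) and (M4) of the Appendix.
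\end{proof}

\subsection{The pair $(Z_n,F_n)$}

Let $\Sigma_n$ be the Malliavin matrix of $(Z_n,F_n)$, and put $\Lambda_n=\det\Sigma_n$.

\begin{lem}\label{nd}
$(\Lambda_n+\De_n)^{-1}=O(1)$.
\end{lem}

\begin{proof}
Let $\xi=\sum_{i=1}^n\zeta_i1_{(t_{i-1},t_i]}$ and write $\partial G=\langle DG,\xi\rangle_\HH$. Then $\|\xi\|_\HH=O(1)$ and $\partial\zeta_i=\ep\zeta_i$, so $\partial$ dilates the increments. Since $\Theta_s-\Theta_t=O(|s-t|^{1/2})$, Burkholder's inequality gives, for $t\le1$,
\[
\partial X_t=J_t\int_0^t\Theta_s\xi_s\,ds=J_t\Big(\De_n\sum_{t_i\le t}\Theta_{t_{i-1}}\zeta_i+O(\ep)\Big)=O(\ep).
\]
Hence $\partial C=O(\ep)$, and $\partial F_n=O(\ep)$ by Proposition \ref{local}(iv). The same proposition and the identity $xf'(x)=pf(x)$ give
\[
\partial Z_n=p\De_n\sum_{i=1}^na(X_{t_{i-1}})|\zeta_i|^p+\ep\sum_{i=1}^na'(X_{t_{i-1}})\,\partial X_{t_{i-1}}\,(|\zeta_i|^p-m_p)+O(\ep).
\]
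The first term is $pV+O(\ep)$. The variable $\partial X_{t_{i-1}}$ is $\cF_{t_{i-1}}$-measurable and $O(\ep)$. So the second term is a sum of $n$ martingale differences of order $\ep^2$, and is $O(\ep)$. Thus $\partial Z_n=pV+O(\ep)$.

For any vectors $g,g',\xi$ in a Hilbert space,
\[
\|\langle g,\xi\rangle g'-\langle g',\xi\rangle g\|^2\le\|\xi\|^2\big(\|g\|^2\|g'\|^2-\langle g,g'\rangle^2\big).
\]
Indeed, projecting $\xi$ onto the span of $g$ and $g'$ leaves the left side unchanged and turns the inequality into an identity. Take $g=DZ_n$ and $g'=DF_n$. Since $DF_n=DC+O(\ep)$, we obtain
\[
pV\|DC\|_\HH\le\|\xi\|_\HH\,\Lambda_n^{1/2}+O(\ep)\le O(1)\,(\Lambda_n+\De_n)^{1/2}.
\]
As $V\ge m_p\inf a>0$, the claim follows from Lemma \ref{ndC}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Write $S=(S_1,S_2)=(Z_n,F_n)$. Take a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put
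\[
\psi=\chi(\Lambda_n/\De_n),\qquad U_j=\frac{\chi(2\Lambda_n/\De_n)}{\Lambda_n}\sum_{k=1}^2(\operatorname{adj}\Sigma_n)_{jk}\,DS_k\qquad(j=1,2).
\]
For $x\ge0$, the $k$th derivatives of $\chi(x/\De_n)$ and of $\chi(2x/\De_n)/x$ are bounded by $K(x+\De_n)^{-k}$ and $K(x+\De_n)^{-k-1}$, respectively. Since $S=O_{\ell+1}(1)$, Lemma \ref{nd} shows that $\psi$ and $U_j$ are $O_\ell(1)$. By Markov's inequality it also gives
\begin{equation}\label{bad}
\PP(\psi\ne1)\le\PP(\Lambda_n+\De_n\le3\De_n)\le K_N\De_n^N\qquad\text{for every }N.
\end{equation}

On $\{\Lambda_n>\De_n\}$ we have $\langle DS_k,U_j\rangle_\HH=1_{\{j=k\}}$. Suppose that $G=O_k(1)$, with $1\le k\le\ell$, and that $G$ vanishes off this event. Then
\[
\ii u\,\E[e^{\ii(uS_1+vS_2)}G]=\E[e^{\ii(uS_1+vS_2)}\delta(GU_1)],
\]
and the same holds with $v$ and $U_2$. The new weight $\delta(GU_j)=G\delta(U_j)-\langle DG,U_j\rangle_\HH$ is $O_{k-1}(1)$, and by (M2) it vanishes off the same event. Starting from $G=\psi$ and iterating $\ell$ times, we get
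\begin{equation}\label{high}
|\E[\psi\,e^{\ii(uS_1+vS_2)}]|\le Kw^{-\ell}.
\end{equation}

Consider the signed measure $\nu_n(A)=\E[\psi1_A(S)]-\int_Ap_n$. Proposition \ref{low}, Corollary \ref{schwartz}, \eqref{bad} and \eqref{high} give
\[
|\widehat\nu_n(u,v)|\le K\min(\De_nw^6,\,w^{-\ell}).
\]
Split the integral of $|\widehat\nu_n|^2$ at $w=\De_n^{-1/(\ell+6)}$. By Plancherel's theorem, $\nu_n$ has a density with $\mathbb L^2$ norm at most $K\De_n^{r_0}$, where $r_0=(\ell-1)/(\ell+6)$.

Let $h\in\mathcal E(\gamma)$ and $R\ge1$. On the disc of radius $R$ we use the Cauchy--Schwarz inequality. Outside it we use $S=O(1)$ and the rapid decay of $p_n$. Together with \eqref{bad}, this gives, for every $N$,
\[
\Big|\E[h(S)]-\int hp_n\Big|\le\E[(1-\psi)|h(S)|]+\int|h|\,d|\nu_n|\le K_N\big(\De_n^N+R^{\gamma+1}\De_n^{r_0}+R^{-N}\big).
\]
Choose $R=\De_n^{-(r_0-r)/(\gamma+1)}$ and $N$ large to obtain the bound $O(\De_n^r)$. For the last assertions, note that $r_0=8/15>1/2$ when $\ell=9$, and that $\ell$ is arbitrary when $p$ is even. \qed

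\section{Studentization}\label{sec6}

We interpret $Z_n/\sqrt{F_n}$ as $0$ when $F_n\le0$. Define
\begin{multline*}
q_n(y)=\phi(y;0,1)\Big\{1+\ep\,y\,\E\Big[\cH_2C^{-1/2}-\tfrac12\cH_5C^{-3/2}+\tfrac34\cH_4C^{-5/2}\Big]\\
+\ep\Big(\frac{y^3-3y}6+\iota\,\frac{2y-y^3}2\Big)\E[TC^{-3/2}]\Big\}.
\end{multline*}
For $\iota=1$ this is the density in \cite[(6.1)]{PY}.

\begin{cor}
Under the assumptions of Theorem \ref{main}, and for the same $r$,
\[
\sup_{|g|\le1}\Big|\E\big[g(Z_n/\sqrt{F_n})\big]-\int g(y)q_n(y)\,dy\Big|=O(\De_n^r),
\]
where the supremum is over measurable functions $g$.
\end{cor}

\begin{proof}
The function $p_n$ vanishes for $x<\inf\beta$. By Theorem \ref{main}, it suffices to show that its image under $(z,x)\mapsto z/\sqrt x$ is $q_n$. Take $g\in C_c^\infty(\R)$ and $h(z,x)=g(z/\sqrt x)$. For a function $k$ of two variables put $\overline k(x)=\E[k(\sqrt x\zeta,x)]$, with $\zeta$ standard normal. By the heat equation, the operator $\frac12d_z^2+d_x$, which corresponds to $\lambda$, acts on $\overline k$ as $d/dx$. Integration by parts therefore gives, with $G=\overline{d_zh}$,
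\[
\int hp_n=\E[g(\zeta)]+\ep\,\E\Big[\cH_2G(C)+\cH_5G'(C)+\cH_4G''(C)+T\big(\tfrac16\overline{d_z^3h}+\iota\,\overline{d_zd_xh}\big)(C)\Big].
\]
Gaussian integration by parts yields
\begin{gather*}
G(x)=x^{-1/2}\E[\zeta g(\zeta)],\qquad \overline{d_z^3h}(x)=x^{-3/2}\E[H_3(\zeta)g(\zeta)],\\
\overline{d_zd_xh}(x)=-\tfrac12x^{-3/2}\E[g'(\zeta)+\zeta g''(\zeta)]=\tfrac12x^{-3/2}\E[(2\zeta-\zeta^3)g(\zeta)].
\end{gather*}
Substituting these, we find $\int hp_n=\int gq_n$.
\end{proof}

\section{Proof of the stochastic expansion}\label{sec7}

\begin{proof}[Proof of Proposition \ref{local}]
We keep the conventions of Section \ref{sec3} and write $\zeta=\zeta_i$. Insert \eqref{ito}, for $b$ and for $\mu$, into the equation for $X$. With $A_1,A_2$ as in \eqref{A12}, this gives
\[
\De_i^nX/\ep=b\zeta+\ep A_1+\ep^2A_2+O_\infty(\ep^3).
\]
Apply Taylor's formula with integral remainder to $f$, and \eqref{ito} to $a$. We obtain
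\begin{align}
f_i&=\rho_{i-1}+\alpha_i+\ep f'(b\zeta)A_1+\ep^2\big(f'(b\zeta)A_2+\tfrac12f''(b\zeta)A_1^2\big)+O(\ep^3),\label{fexp}\\
\theta_i&=\alpha_i+\ep\theta_i'+\ep^2\theta_i''+O(\ep^3),\label{thexp}
\end{align}
where
\begin{align*}
\theta_i'&=f'(b\zeta)A_1-m_p(L_1a)I,\\
\theta_i''&=f'(b\zeta)A_2+\tfrac12f''(b\zeta)A_1^2-\tfrac12m_p\Big(L_2a+L_1^2a\int_0^1(B_s^2-s)\,ds\Big).
\end{align*}
Since $f\in\Cpol^{\ell+2}$, stopping these expansions at the leading term leaves a remainder $O_{\ell+1}(\ep)$. Stopping after the term of order $\ep$ leaves a remainder $O_1(\ep^2)$. In particular $y_i=\alpha_i+O_{\ell+1}(\ep)$, and $f_i,\theta_i,c_i,\eta_i$ are $O_{\ell+1}(1)$.

(i) Under $B\mapsto-B$, the variable $\alpha_i$ is even and $\theta_i'$ is odd. So $\alpha_i$, $\zeta\alpha_i$ and $\theta_i'$ are conditionally centred, the first by the definition of $m_p$. Moreover $\E_{i-1}\theta_i''=g_0$, and $\E_{i-1}[\zeta\theta_i']=g_1$ because $\E[\zeta I]=\frac12$. Finally $\E_{i-1}[H_2(\zeta)\alpha_i]=(m_{p+2}-m_p)a=p\,m_pa$. Now (i) follows from \eqref{thexp}.

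(ii) Call $R$ \emph{balanced} if $R=R^0+\ep R^1+O(\ep^2)$, where $R^0$ and $R^1$ are $O(1)$ functions of the past $\cF_{t_{i-1}}$ and of $B$, with $R^0$ even and $R^1$ odd in $B$. In that case
\[
\E_{i-1}R=\E_{i-1}R^0+O(\ep^2),\qquad \E_{i-1}[\zeta R]=O(\ep).
\]
Sums and products of balanced variables are balanced. By \eqref{ito}, \eqref{fexp} and \eqref{thexp}, the variables $\rho_i$, $c_i$, $f_i$ and $\theta_i$ are balanced. So is every $\cF_{t_{i-1}}$-measurable $O(1)$ variable, and hence so is $\eta_i$. The leading terms of $c_i$ and $\theta_i^2$ are $\beta$ and $\alpha_i^2$. That of $\eta_i$ is
\[
\eta_i^0=\beta\quad(\iota=0),\qquad\qquad\eta_i^0=\alpha_i^2-y_{i-1}\alpha_i\quad(\iota=1).
\]
All these leading terms have conditional mean $\beta$, which proves (ii).

(iii) This follows from $\E_{i-1}\alpha_i^3=\kappa_3a^3$ and $\E_{i-1}[\alpha_i\eta_i^0]=\iota(\kappa_3a^3-y_{i-1}\beta)$.

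(iv) We have
\[
\theta_i=\alpha_i+O_{\ell+1}(\ep),\qquad \eta_i-c_i=(\eta_i^0-\beta)+O_{\ell+1}(\ep),\qquad \theta_i-\alpha_i=\ep\theta_i'+O_1(\ep^2).
\]
Here $\alpha_i$ and $\eta_i^0-\beta$ are martingale differences of order $O_{\ell+1}(1)$, and the $\theta_i'$ are martingale differences of order $O_1(1)$. Sum over $i$, using Lemma \ref{burk} for the martingale differences and the triangle inequality for the remainders. In view of \eqref{sums} and $C=\ep^2\sum_ic_i$, this gives the three assertions.
\end{proof}

\section{Appendix}

Besides the It\^o calculus, we have used the following standard facts. They can be found in \cite[Chapters 1 and 2]{N} and \cite[Chapter V]{IW}.

\begin{description}
\item[(M1)] A product of $O_k(r)$ and $O_k(r')$ is $O_k(rr')$. If $G=O_k(1)$ and $g\in\Cpol^k$, then $g(G)=O_k(1)$. If $G=O_k(1)$ and $G^{-1}=O(1)$, then $G^{-1}=O_k(1)$. If $U=O_{k+1}(r)$ is $\HH$-valued, then $\delta(U)=O_k(r)$. In particular, the It\^o integral over $[s,t]$ of an adapted process of order $O_\infty(1)$ is $O_\infty(|t-s|^{1/2})$.
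\item[(M2)] For $G$ with $\|G\|_{1,2}<\infty$, we have $DG=0$ almost surely on $\{G=0\}$.
\item[(M3)] (Meyer's inequalities.) Let $\mathbf M_k$ be the operator that multiplies the $j$th Wiener chaos by $(1+j)^{k/2}$. For $1<q<\infty$, the norms $\|G\|_{k,q}$ and $\|\mathbf M_kG\|_{\mathbb L^q}$ are equivalent.
\item[(M4)] Under (C1), $X_t$ is smooth in the starting point $x$. The Sobolev norms of $X_t$, of its $x$-derivatives and of $J_t^{-1}$ are bounded by polynomials in $|x|$, uniformly in $t\le2$. The same holds for $D_sX_t$ and $D_sD_sX_t$, $s\le t$. The variables $\sup_tJ_t$ and $\sup_tJ_t^{-1}$ have all moments, uniformly in $x$.
\end{description}

These facts give Burkholder's inequality in Sobolev norms.

\begin{lem}\label{burk}
Let $G_1,\dots,G_n$ be martingale differences for $(\cF_{t_i})$ with $G_i=O_k(r)$. Then $\sum_{i=1}^nG_i=O_k(r\sqrt n)$.
\end{lem}

\begin{proof}
Conditional expectation given $\cF_t$ maps each Wiener chaos into itself, so it commutes with $\mathbf M_k$. Hence the variables $\mathbf M_kG_i$ are again martingale differences. For $q\ge2$, the inequalities of Burkholder and Minkowski give
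\[
\Big\|\sum_i\mathbf M_kG_i\Big\|_{\mathbb L^q}^2\le K_q\sum_i\|\mathbf M_kG_i\|_{\mathbb L^q}^2.
\]
Now apply (M3) to both sides.
\end{proof}

\end{document}
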